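\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hal}{\hat{\alpha}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\bpi}{\bar{\pi}}
\newcommand{\bR}{\bar{R}}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent #1.\ }
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large The exact range of asymptotically minimax\\[4pt] Bayesian prediction for multinomial models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

Dirichlet prior, Kullback-Leibler divergence, multi-step prediction, Poisson limit, second-order minimaxity

\vspace{10pt}

\begin{center}
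{\bf Summary}
\end{center}

We study the prediction of $M$ future observations from $N$ past observations in the multinomial model, when all cell probabilities are at least $\eps_N$.
For $M=1$, Komaki (2012) proved that the Dirichlet prior with parameter $1+1/\sqrt6$ is minimax to the second order if $\eps_N$ lies between $N^{-3/4}$ and about $N^{-0.71}$.
We replace this by a necessary and sufficient condition that holds for every $M$.
For $M=1$, it is that $\eps_N\to0$ and $\eps_N\ge\lambda_0/N+\mu_0/N^2-\oo(N^{-2})$, where $\lambda_0\simeq3.6$.
The exact order of the excess over the minimax risk is determined uniformly in $M$ and $\eps_N$, with the sharp constant when $N\eps_N\to\infty$.
Apart from mass on the boundary, no other fixed prior is second-order minimax, and below the threshold no fixed prior is.
For one-step prediction on the whole simplex, no fixed prior is minimax even to the first order, and Krichevskiy's constant $0.50922$ is optimal among all priors in the binomial model.

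\section{Introduction}

Fix $k\ge2$. Independent observations take the values $1,\ldots,k$ with probabilities $\theta=(\theta_1,\ldots,\theta_k)$. The parameter space is
\[
\Delta_\eps:=\Bigl\{\theta \Bigm| \theta_i\ge\eps\ (i=1,\ldots,k),\ \sum_i\theta_i=1\Bigr\},\qquad 0\le\eps\le\frac1{2k},
\]
and $\Delta:=\Delta_0$ is the whole simplex.
Given the counts $x$ of the first $N$ observations, we predict the sequence $y$ of the next $M$ observations by a density $q(y;x)$. The risk and the minimax risk are
\[
R_{N,M}(\theta,q):=\sum_{x,y}p(x,y\mid\theta)\log\frac{p(y\mid\theta)}{q(y;x)},\qquad
V_{N,M}(\eps):=\inf_q\sup_{\theta\in\Delta_\eps}R_{N,M}(\theta,q).
\]

By a prior we mean any probability measure $\pi$ on $\Delta$ that gives positive mass to the interior, so that the Bayesian predictive density $p_\pi(y\mid x)$ is defined for every sample. Its risk is written $R_{N,M}(\theta,\pi)$, and its excess over the minimax risk is
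\[
G_{N,M}(\pi,\eps):=\sup_{\theta\in\Delta_\eps}R_{N,M}(\theta,\pi)-V_{N,M}(\eps).
\]
The first two terms of $V_{N,M}$ have the orders $\log(1+M/N)$ and
\[
s=s_{N,M}:=\frac1N-\frac1{N+M}.
\]
Let $N\to\infty$, with $M=M_N$ and $\eps=\eps_N$.
We call a prior $\pi$, the same for all $N$, \emph{first-order minimax} if $G_{N,M}(\pi,\eps_N)=\oo(\log(1+M/N))$, and \emph{second-order minimax} if $G_{N,M}(\pi,\eps_N)=\oo(s)$.
For $M=1$ the latter means an excess of $\oo(N^{-2})$.
If the prior may change with $N$, exact minimaxity is available through the latent information priors of \citet{Komaki11}.

Let $\bpi_\alpha$ be the symmetric Dirichlet prior with parameter $\alpha$, and put
\[
\nu:=1/\sqrt6,\qquad \hal:=1+\nu,\qquad \hpi:=\bpi_{\hal}.
\]
Theorem 3 of \citet{Komaki12} states that $\hpi$ is second-order minimax for $M=1$ when $\eps_N$ is decreasing and
\begin{equation}\label{window}
N^{3/4}\eps_N\to\infty,\qquad N^{1/\hal}\eps_N\to0\qquad(1/\hal\simeq0.7101).
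\end{equation}
That paper points out that \eqref{window} is only sufficient and suggests that the first condition might be weakened.

We determine the whole range, for every horizon $M$.
There is a threshold $t_{N,M}$ of order $1/N$, the unique zero of an explicit function that does not depend on $k$, such that $\hpi$ is second-order minimax if and only if
\begin{equation}\label{iff}
\eps_N\to0\qquad\text{and}\qquad \eps_N\ge t_{N,M}-\oo(N^{-2}).
\end{equation}
This follows from a two-sided bound on $G_{N,M}(\hpi,\eps)$ that is uniform in $M$ and $\eps$.
If $\eps_N\to0$ and $N\eps_N\to\infty$, which includes \eqref{window}, we obtain the exact remainder
\[
G_{N,M}(\hpi,\eps_N)\sim b_k\,s\,\eps_N^{1/\sqrt6},\qquad b_k:=\frac{2k\nu}{B(\hal,(k-1)\hal)},
\]
where $B(\cdot,\cdot)$ is the beta function.
We then show that the threshold cannot be lowered by changing the prior: when $\eps_N\to0$, a second-order minimax prior exists only under \eqref{iff}, and it is proportional to $\hpi$ in the interior of $\Delta$.
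We also find the lower threshold at which first-order minimax priors cease to exist.

Earlier results on the whole simplex are mainly of the first order.
For $k=2$ and $M=1$, \citet{Krichevskiy98} found that the best prior of the form $\bpi_\alpha$ has maximum risk $(0.50922\ldots+\oo(1))/N$.
\citet{BS04} attained the minimax value $(k-1+\oo(1))/(2N)$ by adding to each count a constant that depends on the count.
For $k=2$ and general $M$, \citet{BG25,BG26} give lower bounds on the minimax risk and extend Krichevskiy's Poisson analysis to optimize $\alpha$.
Our Theorem 4 shows that, for $k=2$, no prior improves on the best $\bpi_\alpha$ to the first order.
When no past data are available, the Jeffreys prior plays the leading role; see \citet{CB94} and \citet{XB97}.
In that setting, \citet{WRM13} prove an impossibility result for strategies that do not know the sample size, under the different criterion of worst-case regret.

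Some ideas in the proofs are classical.
The reduction of second-order minimaxity to a Dirichlet energy goes back to \citet{Levit80} and \citet{Bickel81}, and the sign-change argument is the variation diminishing method of \citet{Karlin68}.
The rule of \citet{BS04} is used in Lemma 4.

Section 2 gives an exact formula for the risk of a Dirichlet prior and defines the threshold.
Section 3 proves \eqref{iff} and evaluates the remainder.
Section 4 treats arbitrary priors, and Section 5 contains remarks.
The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $N$, $M$ or $\eps$.
We write $D(\cdot\,\|\,\cdot)$ for the Kullback-Leibler divergence and $u_+:=\max(u,0)$, and we omit the subscript $M$ when $M=1$.

\section{Exact evaluation of the risk function}

If one-step predictive densities $q_N,\ldots,q_{N+M-1}$ are applied in succession, the resulting $M$-step density has risk $\sum_{n=N}^{N+M-1}R_n(\theta,q_n)$. In particular,
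\begin{equation}\label{chain}
R_{N,M}(\theta,\pi)=\sum_{n=N}^{N+M-1}R_n(\theta,\pi).
\end{equation}
Sums over $n$ have this range unless another is stated. Define, for $u>0$,
\[
g_\alpha(u):=\frac{(1-u)^{\alpha-1}}{-\log(1-u)}\,1_{\{u<1\}}-\frac1u+\alpha-\frac12,
\]
with $g_\alpha(\infty):=\alpha-1/2$. With $\psi$ the digamma function, put
\begin{gather*}
K_{N,M}(v):=\sum_n(1-v)_+^n,\qquad
\Phi^\alpha_{N,M}(t):=\int_0^1K_{N,M}(v)\,g_\alpha(v/t)\,\dd v\quad(0\le t\le1),\\
\bR^\alpha_{N,M}:=\sum_n\Bigl\{\log(n+k\alpha)-\psi(n+1)-\frac{k(\alpha-1/2)}{n+1}\Bigr\}
=\frac{k-1}2\log\Bigl(1+\frac MN\Bigr)+\OO(s).
\end{gather*}

\head{Theorem 1}
For all $\alpha>0$, $N\ge1$, $M\ge1$ and $\theta\in\Delta$,
\[
R_{N,M}(\theta,\bpi_\alpha)=\bR^\alpha_{N,M}+\sum_{i=1}^k\Phi^\alpha_{N,M}(\theta_i).
\]
\qed

\head{Proof}
We have $R_n(\theta,\bpi_\alpha)=\log(n+k\alpha)+\sum_i\theta_i\E\log\{\theta_i/(x_i+\alpha)\}$.
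By \eqref{chain}, it suffices to show that, for $X\sim\mathrm{Bi}(n,t)$,
\begin{equation}\label{phi-n}
\Phi_n^\alpha(t)=t\,\E\log\frac t{X+\alpha}+t\psi(n+1)+\frac{\alpha-1/2}{n+1}.
\end{equation}
This is clear for $t=0$. Let $t>0$ and let $\gamma$ be Euler's constant. As $\eta\downarrow0$,
\begin{align*}
\int_\eta^1\frac{(1-u)^{X+\alpha-1}}{-\log(1-u)}\,\dd u&=-\gamma-\log\eta-\log(X+\alpha)+\oo(1),\\
\int_\eta^{1/t}\frac{(1-tu)^n}u\,\dd u&=-\gamma-\log\eta-\log t-\psi(n+1)+\oo(1).
\end{align*}
Take the expectation of the first line, using $\E(1-u)^X=(1-tu)^n$, and subtract the second.
Since $\Phi^\alpha_n(t)=t\int_0^{1/t}(1-tu)^ng_\alpha(u)\,\dd u$, we obtain \eqref{phi-n}.
\qed

\vspace{0.4cm}
For a Poisson variable $Z$ with mean $\lambda\ge0$ and a positive sequence $d$, define
\[
r(\lambda;d):=\E\Bigl\{\lambda\log\frac\lambda{d(Z)}-\lambda+d(Z)\Bigr\}.
\]
We write $r_\alpha(\lambda)$ for this quantity when $d(z)=z+\alpha$.

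\head{Corollary 1}
For each $\alpha>0$,
\[
r_\alpha(\lambda)=\frac12+\int_0^\infty e^{-w}g_\alpha(w/\lambda)\,\dd w,\qquad
\sup_{0\le t\le1}\Bigl|n\Phi_n^\alpha(t)-r_\alpha(nt)+\frac12\Bigr|=\OO(n^{-1}).
\]
Moreover, $r_\alpha(0)=\alpha$ and $r_\alpha(\lambda)=\frac12+\{\frac12(\alpha-1)^2-\frac1{12}+\oo(1)\}/\lambda$ as $\lambda\to\infty$.
\qed

\head{Proof}
The function $g_\alpha$ is integrable on $[1/2,1]$ and bounded elsewhere, and
\begin{equation}\label{expineq}
0\le e^{-w}-(1-w/n)_+^n\le w^2e^{-w}/n\qquad(w\ge0).
\end{equation}
Hence $n\Phi_n^\alpha(\lambda/n)$ differs from the integral by $\OO(1/n)$, uniformly in $\lambda$.
Letting $n\to\infty$ in \eqref{phi-n} identifies the integral.
The expansion follows from $g_\alpha(u)=\{\frac12(\alpha-1)^2-\frac1{12}\}u+\OO(u^2)$.
\qed

\vspace{0.4cm}
We drop the index $\alpha$ from $g$, $\Phi$ and $\bR$ when $\alpha=\hal$. Then
\[
\bR_N=\frac{k-1}{2N}-\frac{k-1}{12N^2}\{1+(7+2\sqrt6)k\}+\OO(N^{-3}),
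\]
which is the value found by \citet{Komaki12}.
The next two lemmas, proved in the Appendix, describe the sign of $\Phi_{N,M}$. For $0<\tau<\infty$, put
\[
\mathcal K_\tau(w):=\frac{1+\tau}\tau\,e^{-w}\,\frac{1-e^{-\tau w}}w,\qquad
\phi_\tau(\lambda):=\int_0^\infty \mathcal K_\tau(w)\,g(w/\lambda)\,\dd w.
\]
For $\tau=0$ and $\tau=\infty$ use $\mathcal K_0(w):=e^{-w}$ and $\mathcal K_\infty(w):=e^{-w}/w$. Thus $\phi_0=r_{\hal}-1/2$.

\head{Lemma 1}
Let $u_0:=1/(\hal-1/2)>1$. The function $g$ is negative on $(0,u_0)$, positive on $(u_0,\infty)$ and increasing on $[1,\infty)$.
It is absolutely continuous, with integrable derivative, and $g(u)\sim-\nu^3u^2/6$ as $u\to0$.
On $(0,1)$ we have $g(u)\ge-(\nu^3/6)\log^2(1-u)$.
\qed

\head{Lemma 2}
(1) $|\Phi_{N,M}(t)|\le Cs/(Nt^2)$ for $0<t\le1$.

\noindent
(2) $\Phi_{N,M}$ has exactly one zero $t_{N,M}\in(0,1)$. It is positive and decreasing on $[0,t_{N,M})$ and negative on $(t_{N,M},1]$.

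\noindent
(3) For $\tau\in[0,\infty]$, the function $\phi_\tau$ has exactly one zero $\lambda_\tau\in(0,\infty)$. We have $\lambda_\tau>3/2$ and $\phi_\tau'(\lambda_\tau)<0$.
If $N\to\infty$ and $M/N\to\tau$, then $\Phi_{N,M}(\lambda/N)/(Ns)\to\phi_\tau(\lambda)$, together with the first derivative, locally uniformly in $\lambda>0$. In particular, $Nt_{N,M}\to\lambda_\tau$.
\qed

\vspace{0.4cm}
Since $[0,\infty]$ is compact, Lemma 2 (3) implies that, for large $N$ and all $M$,
\begin{equation}\label{compact}
Nt_{N,M}\le C,\qquad \Phi_{N,M}(3/(2N))\ge cNs.
\end{equation}

\head{Corollary 2}
Uniformly in $M$ and $\eps$,
\[
\sup_{\theta\in\Delta_\eps}R_{N,M}(\theta,\hpi)=\bR_{N,M}+(k-1)\Phi_{N,M}(\eps)_++\OO(s/N).
\]
\qed

\head{Proof}
Some coordinate of $\theta$ is at least $1/k$ and contributes $\OO(s/N)$ in Theorem 1. Each of the others contributes at most $\Phi_{N,M}(\eps)_+$.
For the lower bound, take $\theta=(\eps,\ldots,\eps,1-(k-1)\eps)$ or $\theta=(1/k,\ldots,1/k)$.
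\qed

\section{Minimax predictive densities}

\head{Theorem 2}
There are positive constants $N_0$, $c$ and $C$, depending only on $k$, such that for all $N\ge N_0$, $M\ge1$ and $0\le\eps\le1/(2k)$,
\begin{gather}
|V_{N,M}(\eps)-\bR_{N,M}|\le Cs(\eps+N^{-1})^\nu,\label{value}\\
c\ \le\ \frac{G_{N,M}(\hpi,\eps)}{\Phi_{N,M}(\eps)_++s(\eps+N^{-1})^\nu}\ \le\ C.\label{order}
\end{gather}
If $\eps_N\to0$ and $N\eps_N\to\infty$, then, uniformly in $M$,
\begin{equation}\label{sharp}
G_{N,M}(\hpi,\eps_N)=\{b_k+\oo(1)\}\,s\,\eps_N^\nu.
\end{equation}
\qed

\head{Corollary 3}
For arbitrary sequences $M_N\ge1$ and $\eps_N\in[0,1/(2k)]$, the prior $\hpi$ is second-order minimax if and only if
\begin{equation}\label{cond}
\eps_N\to0\qquad\text{and}\qquad(t_{N,M_N}-\eps_N)_+=\oo(N^{-2}).
\end{equation}
For $M=1$, we have $t_{N,1}=\lambda_0/N+\mu_0/N^2+\oo(N^{-2})$. Here $\lambda_0$ is the unique positive zero of $H(\lambda):=\{r_{\hal}(\lambda)-1/2\}/\lambda$, and $\mu_0:=\lambda_0^2H''(\lambda_0)/\{2H'(\lambda_0)\}$.
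\qed

\head{Proof}
By \eqref{order}, $\hpi$ is second-order minimax if and only if $\eps_N\to0$ and $\Phi_{N,M}(\eps_N)_+=\oo(s)$.
Along any subsequence on which $M/N$ converges in $[0,\infty]$, Lemma 2 shows that $\min\{1,\Phi_{N,M}(\eps_N)_+/(Ns)\}$ and $\min\{1,N(t_{N,M}-\eps_N)_+\}$ are within constant factors of each other.
One is therefore $\oo(1/N)$ exactly when the other is, which gives \eqref{cond}.

For $M=1$, let $\lambda:=Nt_{N,1}$, which tends to $\lambda_0$. By \eqref{expineq} and dominated convergence,
\[
0=\int_0^\infty(1-\lambda u/N)_+^Ng(u)\,\dd u=H(\lambda)-\frac{\lambda_0^2H''(\lambda_0)+\oo(1)}{2N}.
\]
Since $H'(\lambda_0)\ne0$, the expansion follows.
\qed

\vspace{0.4cm}
Numerically, $\lambda_0\simeq3.6$; this value is not used in any proof.

Theorem 2 rests on Lemmas 3--5, whose proofs are deferred to the Appendix.
Put $A:=k\hal$, $\beta:=(k-1)\hal$ and $B:=B(\hal,\beta)$. Under $\hpi$, each $\theta_i$ has density at most $t^\nu/B$.

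The lower bound on $V_{N,M}$ uses the following priors on $\Delta_\eps$, for $\eps>0$:
\[
\pi^\eps:=\frac{\chi^2\hpi}{Z_\eps},\qquad \chi(\theta):=\prod_{i=1}^k\{1-(\eps/\theta_i)^\nu\}_+,\qquad Z_\eps:=\int\chi^2\,\dd\hpi.
\]
Here $Z_\eps\ge Z_{1/(2k)}>0$, and $Z_\eps\to1$ as $\eps\to0$.
For two priors, let $D_n(\pi',\pi)$ be the expectation of the divergence $D(p_{\pi'}(\cdot\mid x)\,\|\,p_\pi(\cdot\mid x))$ between their one-step predictive densities, where the counts $x$ of $n$ observations have the marginal distribution $p_{\pi'}(x)$.
The Bayesian predictive density minimizes the Bayes risk \citep{Aitchison75}, and
\begin{equation}\label{aitchison}
\int R_{N,M}(\theta,\pi)\,\dd\pi'-\int R_{N,M}(\theta,\pi')\,\dd\pi'=\sum_nD_n(\pi',\pi).
\end{equation}

\head{Lemma 3}
For all $n\ge1$ and $0<\eps\le1/(2k)$, we have $D_n(\pi^\eps,\hpi)\le b_k\eps^\nu/\{Z_\eps(n+1)^2\}$.
\qed

\vspace{0.4cm}
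The upper bounds use the one-step densities $q_e(i;x)\propto x_i+\hal+e(x_i)$, where $e$ is a sequence with $z+\hal+e(z)>0$ for $0\le z\le n$.
Applying $\log(1+u)\le u$ to the normalizing constant gives
\begin{equation}\label{perturb}
R_n(\theta,q_e)\le R_n(\theta,\hpi)+\sum_{i=1}^kT_n(\theta_i;e),
\end{equation}
where, with $X\sim\mathrm{Bi}(n,t)$,
\[
T_n(t;e):=\E\Bigl\{\frac{e(X)}{n+A}-t\log\Bigl(1+\frac{e(X)}{X+\hal}\Bigr)\Bigr\}.
\]

\head{Lemma 4}
There is a positive sequence $d$ such that $d(z)=z+3/4$ for all large $z$ and $r(\lambda;d)<1/2$ for all $\lambda\ge0$.
\qed

\head{Lemma 5}
Write $m:=n+1$.

\noindent
(a) For every $\eta>0$ there are positive $L$, $\eps_0$ and $C$ with the following property. If $L/m\le\eps\le\eps_0$, then some $e$ satisfies $kT_n(t;e)\le-(b_k-\eta)\eps^\nu m^{-2}$ on $[\eps,1]$ and $T_n(t;e)\le C/m$ on $[0,1]$.

\noindent
(b) For large $n$, some $e$ satisfies $T_n(t;e)\le-cm^{-2-\nu}$ on $[3/(2m),1]$.

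\noindent
(c) For large $n$, some $e$ satisfies $\Phi_n(t)+T_n(t;e)\le Cm^{-2-\nu}$ on $[0,1]$.
\qed

\head{Proof of Theorem 2}
Abbreviate $G:=G_{N,M}(\hpi,\eps)$. We use
\[
\frac{N}{N+1}\,s\le\sum_n(n+1)^{-2}\le s,\qquad csN^{-\nu}\le\sum_n(n+1)^{-2-\nu}\le sN^{-\nu}.
\]

By Lemma 2 (1),
\[
\int|\Phi_{N,M}(\theta_i)|\,\dd\pi^\eps\le\frac{Cs}{NZ_\eps}\int_\eps^1t^{\nu-2}\dd t\le\frac{Cs\eps^{\nu-1}}{NZ_\eps}.
\]
Theorem 1, \eqref{aitchison} and Lemma 3 therefore give
\begin{equation}\label{lower}
V_{N,M}(\eps)\ge\int R_{N,M}(\theta,\pi^\eps)\,\dd\pi^\eps\ge\bR_{N,M}-\frac{s\eps^\nu}{Z_\eps}\Bigl(b_k+\frac C{N\eps}\Bigr).
\end{equation}
For $\eps<1/N$, use $V_{N,M}(\eps)\ge V_{N,M}(1/N)$. This proves the lower bound on $V_{N,M}$ in \eqref{value}.
With Corollary 2 and \eqref{compact}, it also proves the upper bounds in \eqref{order} and \eqref{sharp}.

Next, apply the densities of Lemma 5 in succession and use \eqref{perturb}.
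Part (c) gives $V_{N,M}(0)\le\bR_{N,M}+CsN^{-\nu}$. This completes \eqref{value} and, by Corollary 2, yields
\begin{equation}\label{G1}
G\ge\Phi_{N,M}(\eps)_+-CsN^{-\nu}.
\end{equation}
Part (a) gives $G\ge(b_k-\eta)\eps^\nu sN/(N+1)$ for $L/N\le\eps\le\eps_0$, which completes \eqref{sharp}.

It remains to prove the lower bound in \eqref{order}.
If $\eps<3/(2N)$, then $\Phi_{N,M}(\eps)\ge cNs$ by \eqref{compact}, and \eqref{G1} suffices.
If $\eps\ge3/(2N)$, part (b) gives $G\ge csN^{-\nu}$.
If moreover $\eps\ge L/N$, part (a) with $\eta=b_k/2$, applied to $\min(\eps,\eps_0)$, gives $G\ge cs\eps^\nu$.
Thus $G\ge cs(\eps+N^{-1})^\nu$ whenever $\eps\ge3/(2N)$. Combining this with \eqref{G1} finishes the proof.
\qed

\section{Arbitrary priors}

The priors in this section need not be symmetric or have a density.

\head{Theorem 3}
Let $M_N\ge1$ be arbitrary and let $\eps_N\to0$. Suppose that $\pi$ is second-order minimax.
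Then the restriction of $\pi$ to the interior of $\Delta$ is a multiple of $\hpi$, and if $\pi\ne\hpi$, then $N\eps_N\to\infty$.
Consequently, a second-order minimax prior exists if and only if \eqref{cond} holds.
\qed

\head{Proof}
By \eqref{value},
\begin{equation}\label{assume}
\sup_{\theta\in\Delta_{\eps_N}}R_{N,M}(\theta,\pi)\le\bR_{N,M}+\oo(s).
\end{equation}
Write $\pi=f\hpi+\pi_{\mathrm s}$, with $\pi_{\mathrm s}$ singular with respect to $\hpi$.
Let $X_n$ be the count vector of the first $n$ observations, and put $h_n(x):=p_\pi(x)/p_{\hpi}(x)>0$ and $U_n(\theta):=\E_\theta\log h_n(X_n)$. Then $U_n$ is a polynomial, and
\begin{equation}\label{U}
R_{N,M}(\theta,\pi)-R_{N,M}(\theta,\hpi)=U_N(\theta)-U_{N+M}(\theta).
\end{equation}
Since $X_n/n\to\theta$ almost surely, the decomposition of $\pi$ induces the Lebesgue decomposition of the law of the infinite sequence of observations.
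By the martingale theorem for likelihood ratios \citep[Theorem 4.3.5]{Durrett19}, under $\theta$ we have almost surely
\begin{equation}\label{mart}
h_n(X_n)\to f(\theta)\ \text{ for $\hpi$-almost all $\theta$},\qquad h_n(X_n)\to\infty\ \text{ for $\pi_{\mathrm s}$-almost all $\theta$}.
\end{equation}

\emph{Step 1: $f$ is constant.}
Let $\pi_N:=\pi^\eps$ with $\eps=\max(\eps_N,1/N)$.
By \eqref{aitchison}, \eqref{lower} and \eqref{assume}, $\sum_nD_n(\pi_N,\pi)=\oo(s)$.
Hence there is $n=n(N)\ge N$ with $D_n(\pi_N,\pi)=\oo(n^{-2})$.
Lemma 3 gives $D_n(\pi_N,\hpi)=\oo(n^{-2})$ as well.
Fix $\delta>0$. On $\Delta_\delta$ we have $\pi_N\ge\hpi/2$ for large $N$, so Pinsker's inequality yields
\begin{equation}\label{pinsker}
\int_{\Delta_\delta}\E_\theta\{p_\pi(i\mid X_n)-p_{\hpi}(i\mid X_n)\}^2\,\dd\hpi=\oo(n^{-2})\qquad(i=1,\ldots,k).
\end{equation}

Put $\tilde h_n:=h_n/(1+h_n)$ and $P_n(\theta):=\E_\theta\tilde h_{n+1}(X_{n+1})$. If $\mathbf e_i$ is the $i$th unit vector, then
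\begin{gather*}
(\partial_i-\partial_j)P_n(\theta)=(n+1)\,\E_\theta\{\tilde h_{n+1}(X_n+\mathbf e_i)-\tilde h_{n+1}(X_n+\mathbf e_j)\},\\
|\tilde h_{n+1}(x+\mathbf e_i)-\tilde h_n(x)|\le\Bigl|\frac{h_{n+1}(x+\mathbf e_i)}{h_n(x)}-1\Bigr|=\frac{|p_\pi(i\mid x)-p_{\hpi}(i\mid x)|}{p_{\hpi}(i\mid x)}.
\end{gather*}
The moments $\E_\theta\{p_{\hpi}(i\mid X_n)^{-2}\}$ are bounded on $\Delta_\delta$, uniformly in $n$.
By \eqref{pinsker} and the Cauchy-Schwarz inequality, $(\partial_i-\partial_j)P_{n(N)}\to0$ in $L^1(\Delta_\delta)$.
By \eqref{mart}, $P_n\to f/(1+f)$ boundedly almost everywhere.
Thus $f/(1+f)$ has zero distributional gradient in the interior of $\Delta$, and $f$ equals a constant $f_0$ almost everywhere.

\emph{Step 2: $\pi_{\mathrm s}$ is carried by the boundary.}
By \eqref{assume}, \eqref{U} and Lemma 2 (1), for all large $N$,
\[
U_N-U_{N+M_N}\le s=\frac1N-\frac1{N+M_N}\quad\text{on }\Delta_\delta.
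\]
Iterating along $N_1:=N$, $N_{j+1}:=N_j+M_{N_j}$, we get $U_N\le U_{N_j}+1/N$ on $\Delta_\delta$ for every $j$.
Let $f_1>f_0$. Under the joint law given by $\hpi$, the variables $\{\log(h_n(X_n)/f_1)\}_+$ tend to $0$ almost surely. They are uniformly integrable because $\E h_n(X_n)=1$. Hence
\[
\int_{\Delta_\delta}(U_N-N^{-1}-\log f_1)_+\,\dd\hpi\le\E\{\log(h_{N_j}(X_{N_j})/f_1)\}_+\to0\qquad(j\to\infty).
\]
By continuity, $U_N\le\log f_1+1/N$ everywhere on $\Delta_\delta$. As $U_N$ is finite, this forces $f_0>0$.
Now $h_n\ge f_0$, so \eqref{mart} and Fatou's lemma give $U_n(\theta)\to\infty$ for $\pi_{\mathrm s}$-almost all $\theta$.
Therefore $\pi_{\mathrm s}(\Delta_\delta)=0$ for every $\delta>0$.

\emph{Step 3: mass on the boundary.}
Suppose that $\pi_{\mathrm s}\ne0$ and that $N\eps_N\le\lambda$ along a subsequence, for some $\lambda\ge1$.
Choose a set $I$, minimal under inclusion, such that $\pi_{\mathrm s}$ charges the face $\{\theta\mid\theta_i=0\Leftrightarrow i\in I\}$.
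Choose $\omega$ in this face with $W_n:=U_n(\omega)-\log f_0\to\infty$.
Put $\rho:=1-|I|\lambda/N$, and let $\theta_i:=\lambda/N$ for $i\in I$ and $\theta_j:=\rho\omega_j$ for $j\notin I$.
Then $\theta\in\Delta_{\eps_N}$ for large $N$ in the subsequence.

We have $0\le\log(h_n(x)/f_0)\le C\log n$, because $p_{\hpi}(x)\ge cn^{1-A}$.
By minimality, $h_n(x)=f_0$ if $\{i\mid x_i=0\}$ is a proper subset of $I$.
The event that all counts in $I$ vanish has probability $\rho^n$, and given this event the sample is drawn from $\omega$. Thus
\[
0\le U_n(\theta)-\log f_0-\rho^nW_n\le Ce^{-cn}.
\]
By \eqref{U} and Theorem 1, $W_{N+M}-W_N\le R_{N,M}(\omega,\hpi)\le CM/N$.
Since $\rho^M\le(1+M/N)^{-1}$, we have $1-\rho^M\ge Ns$ and $\rho^MM/N\le Ns$. It follows that
\[
U_N(\theta)-U_{N+M}(\theta)\ge\rho^NNs\,(W_N-C)-Ce^{-cN}.
\]
Here $\rho^N\ge c$ and $W_N\to\infty$, whereas $R_{N,M}(\theta,\hpi)\ge\bR_{N,M}-CNs$ by Lemma 2 (1). This contradicts \eqref{assume}.

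Thus either $\pi=\hpi$ or $N\eps_N\to\infty$. In both cases \eqref{cond} holds, by Corollary 3 and \eqref{compact}, respectively. The converse is Corollary 3.
\qed

\vspace{0.4cm}
We turn to the first order.
For $0\le\tau<\infty$, let $\Lambda_\tau$ be the distribution on $[1,1+\tau]$ with density proportional to $1/y$; for $\tau=0$ it is the point mass at $1$. Define
\[
r_{\alpha,\tau}(\lambda):=\int r_\alpha(\lambda y)\,\Lambda_\tau(\dd y),\qquad
\kappa_\tau(a):=\inf_{\alpha>0}\,\sup_{\lambda\ge a}r_{\alpha,\tau}(\lambda)\ \ge\ \frac12.
\]
The infimum is attained, because $r_{\alpha,\tau}(\lambda)$ is continuous in $\alpha$ and, for $\lambda>0$, tends to infinity as $\alpha\to0$ or $\alpha\to\infty$.
The number $\kappa_0(0)=0.50922\ldots$ is the constant of \citet{Krichevskiy98}.

\head{Theorem 4}
Suppose that $N\eps_N\to a<\infty$ and $M_N/N\to\tau<\infty$. Then
\[
\kappa_\tau(a)-\frac12\ \le\ \inf_\pi\,\limsup_{N\to\infty}\frac{G_{N,M}(\pi,\eps_N)}{\log(1+M/N)}\ \le\ (k-1)\Bigl\{\kappa_\tau(a)-\frac12\Bigr\},
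\]
where the infimum is over all priors. Some $\bpi_\alpha$ satisfies the upper bound. For $k=2$ the two bounds coincide.
\qed

\head{Proof}
By \eqref{value}, $V_{N,M}(\eps_N)/\log(1+M/N)\to(k-1)/2$.
By Corollary 1, $\Phi^\alpha_{N,M}(t)/\log(1+M/N)=r_{\alpha,\tau}(Nt)-1/2+\oo(1)$ uniformly in $t$.
Since some coordinate of $\theta$ is at least $1/k$, Theorem 1 gives the upper bound.

For the lower bound, fix $\pi$ and suppose that
\[
\varrho:=\limsup_{N\to\infty}\,\sup_{\theta\in\Delta_{\eps_N}}\frac{R_{N,M}(\theta,\pi)}{\log(1+M/N)}<\infty.
\]
We must show that $\varrho\ge\kappa_\tau(a)+(k-2)/2$.
The idea is that a Bayesian rule, averaged over $\log n$, is no better near a face than a rule that adds a constant.

\emph{Step 1: an identity.}
Let $\omega=(0,\omega_2,\ldots,\omega_k)$, where $(\omega_2,\ldots,\omega_k)$ has the distribution $\pi^\delta$ for $k-1$ categories, with a fixed small $\delta>0$. For $k=2$, let $\omega=(0,1)$.
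Given $\omega$, draw $\xi_1,\xi_2,\ldots$ independently from $\omega$.
Let $q_{j,z}$ be the one-step predictive density based on $\pi$ after observing $\xi_1,\ldots,\xi_j$ and $z$ ones. For $j\ge1$, put
\[
u_j(z):=\E\log\{jq_{j,z}(1)\},\qquad v_j(z):=j\,\E D(\omega\,\|\,q_{j,z}).
\]
Now $D(\omega\,\|\,q)$ is the sum of $-\log\{1-q(1)\}$ and the divergence from $\omega$ to $q$ conditioned on $\{2,\ldots,k\}$.
Jensen's inequality, and the Bayes risk bound in \eqref{lower} for $k-1$ categories, give
\begin{equation}\label{uv}
v_j(z)\ge e^{u_j(z)},\qquad v_j(z)\ge e^{u_j(z)}+\frac{k-2}2-\frac Cj.
\end{equation}
Exchangeability gives $q_{j,z}(1)\,q_{j,z+1}(\xi_{j+1})=q_{j,z}(\xi_{j+1})\,q_{j+1,z}(1)$. Taking logarithms and expectations, we obtain
\begin{equation}\label{exch}
\frac{v_j(z+1)-v_j(z)}j=\log\Bigl(1+\frac1j\Bigr)+u_j(z)-u_{j+1}(z).
\end{equation}

Let $Q_n(t)$ be the average over $\omega$ of $R_n(\theta,\pi)$ at $\theta=(t,(1-t)\omega_2,\ldots,(1-t)\omega_k)$.
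Let $\ell_{n,z}(\lambda)\ge0$ be $n$ times the corresponding expected loss given $x_1=z$, at $t=\lambda/n$. Thus
\[
nQ_n(\lambda/n)=\sum_z\binom nz t^z(1-t)^{n-z}\,\ell_{n,z}(\lambda).
\]
For fixed $z$, with $j=n-z$, and uniformly for $\lambda$ in compact subsets of $(0,\infty)$,
\begin{align}
\ell_{n,z}(\lambda)&=\lambda\log(jt)-\lambda u_j(z)+n(1-t)\log(1-t)+\frac{n(1-t)}jv_j(z)\notag\\
&=\lambda\log\lambda-\lambda-\lambda u_j(z)+\{1+\oo(1)\}v_j(z)+\oo(1).\label{loss}
\end{align}
By \eqref{uv}, this is at least $c\{|u_j(z)|+v_j(z)\}-C$ for large $n$.

\emph{Step 2: averaging over $\log n$.}
Fix $\lambda>a$. For $N\ge N_1$, say, the points $\theta$ above with $t=\lambda/N$ lie in $\Delta_{\eps_N}$.
If $\tau>0$, put $w_N:=1/\{N\log(1+\tau)\}$ for $N\ge N_1$.
If $\tau=0$, put $w_N:=1$ on the sequence $N_{i+1}=N_i+M_{N_i}$ starting at $N_1$. All other weights are zero.
In both cases $\sum_{N\le L}w_N\log(1+M_N/N)\sim\log L$.
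Place mass $w_N$ at the point $n/N$ for each $N$ with $N\le n<N+M_N$.
The resulting measures $\Lambda^{(n)}$ are supported in a fixed compact subset of $[1,\infty)$ and converge weakly to $\Lambda_\tau$.
Summing \eqref{chain} with the weights $w_N$ gives
\begin{equation}\label{avg}
\sum_{n\le L}\int Q_n(\lambda y/n)\,\Lambda^{(n)}(\dd y)\le\{\varrho+\oo(1)\}\log L\qquad(L\to\infty).
\end{equation}

Keeping a single $z$ in \eqref{avg}, we find constants $C_z$ with $\sum_{j\le L}\{|u_j(z)|+v_j(z)\}/j\le C_z\log L$ for $L\ge2$.
In particular, $\liminf_j\sum_z2^{-z}|u_j(z)|/C_z<\infty$.
We can therefore let $L\to\infty$ along a sequence on which, for every $z$, $u_{L+1}(z)$ is bounded and the limits
\[
\bar u(z):=\lim\frac1{\log L}\sum_{j\le L}\frac{u_j(z)}j,\qquad\bar v(z):=\lim\frac1{\log L}\sum_{j\le L}\frac{v_j(z)}j
\]
exist. Summing \eqref{exch} gives $\bar v(z+1)=\bar v(z)+1$. Hence $\bar v(z)=z+\alpha+(k-2)/2$ for some real $\alpha$.
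By \eqref{uv} and Jensen's inequality, $e^{\bar u(z)}\le z+\alpha$, and in particular $\alpha>0$.

Keep this sequence of $L$, and let $\lambda>a$ be arbitrary.
Apply \eqref{avg} with $L+z_0$ in place of $L$, and retain only the terms with $z\le z_0$ and $n-z\le L$.
By \eqref{loss}, and because the logarithmic averages of $|u_j(z)|+v_j(z)$ are bounded, we get in the limit
\[
\varrho\ge\int\sum_{z\le z_0}e^{-\lambda y}\frac{(\lambda y)^z}{z!}\Bigl\{\lambda y\log\frac{\lambda y}{z+\alpha}-\lambda y+z+\alpha+\frac{k-2}2\Bigr\}\Lambda_\tau(\dd y).
\]
Letting $z_0\to\infty$ yields $\varrho\ge r_{\alpha,\tau}(\lambda)+(k-2)/2$ for all $\lambda>a$. The claim follows by continuity in $\lambda$.
\qed

\head{Corollary 4}
(1) For each $\tau<\infty$ there is $a_\tau\in(0,\lambda_\tau)$, not depending on $k$, such that under the assumptions of Theorem 4 a first-order minimax prior exists if and only if $a\ge a_\tau$.

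\noindent
(2) Let $\eps_N=0$ and $M_N/N\to\tau\in[0,\infty]$. A first-order minimax prior exists if and only if $\tau=\infty$.
\qed

\head{Proof}
By Theorem 4, such a prior exists if and only if $\kappa_\tau(a)=1/2$.
By continuity and the compactness in $\alpha$ noted above, the set of these $a$ is closed. It is a half-line because $\kappa_\tau$ is nonincreasing.
It does not contain $0$: by Corollary 1, $r_{\alpha,\tau}(0)>1/2$ if $\alpha>1/2$, and $r_{\alpha,\tau}(\lambda)>1/2$ for large $\lambda$ if $\alpha\le1/2$.
On the other hand, $r_{\hal,\tau}-1/2$ is a positive multiple of $\phi_\tau$, and $\partial r_\alpha/\partial\alpha=1-\lambda\E(Z+\alpha)^{-1}>0$ for $\alpha\ge1$.
Hence $r_{1,\tau}<1/2$ on $[\lambda_\tau,\infty)$, and so also on a slightly larger half-line. This proves (1), and (2) for $\tau<\infty$.

For $\tau=\infty$, take the Jeffreys prior $\bpi_{1/2}$. Since $K_{N,M}(v)\le1/v$, we have $\Phi^{1/2}_{N,M}(t)\le\int_0^\infty|g_{1/2}(u)|u^{-1}\dd u<\infty$. Thus its excess is bounded.
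\qed

\section{Discussion}

When $N\eps_N\to a$ and $M/N\to\tau<\infty$, there are three regimes.
For $a>\lambda_\tau$, the prior $\hpi$ is second-order minimax and is essentially the only such prior.
For $a_\tau\le a<\lambda_\tau$, first-order minimax priors exist but second-order minimax priors do not.
For $a<a_\tau$, no prior is first-order minimax.
The horizon moves these thresholds but does not change the value $1+1/\sqrt6$, even when $M$ is much larger than $N$.
The failures come from using one prior for all sample sizes, since the densities of Lemma 5 (c) are second-order minimax whenever $\eps_N\to0$.

The restriction to the interior in Theorem 3 cannot be removed.
If $\pi=f_0\hpi+\pi_{\mathrm s}$ with $f_0>0$ and $\pi_{\mathrm s}$ on the boundary, then \eqref{U} is at most $C(1-\eps_N)^N\log N$ on $\Delta_{\eps_N}$.
Such a prior is therefore second-order minimax when $\eps_N\to0$ and $N\eps_N/\log N\to\infty$.

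Two constants are not determined here.
For $k\ge3$ and $a<a_\tau$, the two bounds in Theorem 4 differ by the factor $k-1$.
For bounded $N\eps_N$ above the threshold, \eqref{order} gives the order $sN^{-1/\sqrt6}$ of the excess but not its leading constant.

\appendix
\section{Proofs of lemmas}

\head{Proof of Lemma 1}
On $[1,\infty)$ we have $g(u)=\hal-1/2-1/u$. For $0<u<1$, put $w:=-\log(1-u)$. Then
\[
wg(u)=e^{-\nu w}+\nu w-\frac w2\coth\frac w2.
\]
The expansion $\frac w2\coth\frac w2=1+\sum_{j\ge1}2w^2/(w^2+4\pi^2j^2)$ shows that this term lies between $1+w^2/12-w^4/720$ and $1+w^2/12$.
Since $\nu^2/2=1/12$, Taylor's theorem gives
\[
-\frac{\nu^3}6w^2\le g(u)\le-\frac{\nu^3}6w^2+\Bigl(\frac1{864}+\frac1{720}\Bigr)w^3.
\]
The right side is negative for $0<w\le4$. For $w\ge4$, we have $wg(u)<e^{-\nu w}-(1/2-\nu)w<0$.
Finally, $(1-u)^\nu/\{-\log(1-u)\}$ decreases to $0$ as $u\uparrow1$, and $g$ is smooth at $0$. This gives the stated regularity.
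\qed

\head{Proof of Lemma 2}
(1) By Lemma 1, $|g(u)|\le Cu^2$. Moreover, $\sum_n\int_0^1(1-v)^nv^2\dd v\le2\sum_n(n+1)^{-3}\le2s/N$.

(2) Write $K=K_{N,M}$ and $\Phi=\Phi_{N,M}$. The function $\Phi$ is continuous, with $\Phi(0)>0>\Phi(1)$. On $(0,1)$,
\[
\frac{vK'(v)}{K(v)}=-\frac{Nv}{1-v}+\frac M{\sum_{j=0}^{M-1}(1-v)^{-j}}-1
\]
is strictly decreasing.
Thus, for $0<t<t'$, the ratio $\rho(u):=K(t'u)/K(tu)$ is strictly decreasing on $(0,1/t')$. We set $\rho(u)=0$ for larger $u$.
Let $\sigma:=\Phi(t)_+/\int K$, so that $0\le\sigma<\hal-1/2$.
By Lemma 1, $g-\sigma$ changes sign once, from negative to positive, at some point $u_\sigma$. Hence
\[
\frac{\Phi(t')-\Phi(t)_+}{t'}=\int K(t'u)\{g(u)-\sigma\}\dd u<\rho(u_\sigma)\int K(tu)\{g(u)-\sigma\}\dd u\le0.
\]
So $\Phi(t')<\Phi(t)_+$ whenever $t'>t$, which proves (2).

(3) Put $\tilde K(w):=K(w/N)/(N^2s)$. Then $\tilde K\to \mathcal K_\tau$ locally uniformly on $(0,\infty)$, and $\tilde K(w)\le e^{-w}(1+1/w)$. The function $\Phi(\lambda/N)/(Ns)$ and its derivative are
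\[
\lambda\int_0^\infty\tilde K(\lambda u)g(u)\,\dd u\qquad\text{and}\qquad-\int_0^\infty\tilde K(\lambda u)\,ug'(u)\,\dd u.
\]
Dominated convergence gives the limits.

The function $\zeta_\tau(w):=w\mathcal K_\tau'(w)/\mathcal K_\tau(w)$ is strictly decreasing. At any zero $\lambda$ of $\phi_\tau$,
\[
\phi_\tau'(\lambda)=\int_0^\infty \mathcal K_\tau(\lambda u)\{\zeta_\tau(\lambda u)-\zeta_\tau(\lambda u_0)\}g(u)\,\dd u<0.
\]
There is thus at most one zero. Since $g(u)\sim-\nu^3u^2/6$, we have $\phi_\tau(\lambda)<0$ for large $\lambda$.

It remains to show that $\phi_\tau(3/2)>0$.
As $\mathcal K_\tau/\mathcal K_\infty$ is nondecreasing and $g$ changes sign once, it suffices to treat $\phi_\infty(3/2)=\int_0^\infty e^{-3u/2}g(u)u^{-1}\dd u$.
The integral over $(1,\infty)$ is $(2+\nu)E_1(3/2)-e^{-3/2}>0.017$, where $E_1(3/2)=0.10001\ldots$ is the exponential integral.
By Lemma 1 and Chebyshev's integral inequality, the integral over $(0,1)$ is at least
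\[
-\frac{\nu^3}6\int_0^1e^{-3u/2}\dd u\int_0^1\frac{\log^2(1-u)}u\,\dd u=-\frac{\nu^3}6\cdot\frac{1-e^{-3/2}}{3/2}\cdot2\sum_{j\ge1}j^{-3}>-0.015.
\]
\qed

\head{Proof of Lemma 3}
Put $q_i:=p_{\pi^\eps}(i\mid x)$, $\hat q_i:=(x_i+\hal)/(n+A)$ and $W_i:=\partial_i\log\chi-\sum_j\theta_j\partial_j\log\chi$.
Expectations refer to the joint law of $(\theta,x)$ under $\pi^\eps$.
For a Dirichlet distribution with parameters $a_1,\ldots,a_k$ and a Lipschitz function $F$ vanishing near the boundary, integration by parts shows that $(\theta_i\sum_ja_j-a_i)F$ and $\theta_i(\partial_iF-\sum_j\theta_j\partial_jF)$ have the same mean.
Taking $a_i=x_i+\hal$ and $F=\chi^2$, we get
\[
q_i-\hat q_i=\frac2{n+A}\E(\theta_iW_i\mid x).
\]
Furthermore,
\[
\mathcal I:=\E\sum_i\theta_iW_i^2\le\frac1{Z_\eps}\int\sum_i\theta_i(\partial_i\chi)^2\dd\hpi\le\frac{k\nu^2\eps^{2\nu}}{BZ_\eps}\int_\eps^\infty t^{-1-\nu}\dd t=\frac{b_k\eps^\nu}{2Z_\eps}.
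\]
The Cauchy-Schwarz inequality and $\E\{\theta_i/(x_i+1)\mid\theta\}\le1/(n+1)$ give
\[
\E\sum_i\frac{(q_i-\hat q_i)^2}{q_i}\le\frac{4\mathcal I}{(n+A)^2},\qquad
\E\sum_i\frac{(q_i-\hat q_i)^2}{\hat q_i}\le\frac4{n+A}\E\sum_i\frac{\theta_i^2W_i^2}{x_i+1}\le\frac{4\mathcal I}{(n+A)(n+1)}.
\]
By the convexity of $u\mapsto1/u$,
\[
D(q\,\|\,\hat q)=\sum_i(q_i-\hat q_i)^2\int_0^1\frac{(1-t)\,\dd t}{(1-t)\hat q_i+tq_i}\le\sum_i(q_i-\hat q_i)^2\Bigl(\frac1{3\hat q_i}+\frac1{6q_i}\Bigr).
\]
Thus $D_n(\pi^\eps,\hpi)\le2\mathcal I/(n+1)^2$.
\qed

\head{Proof of Lemma 4}
Let $d_0(0)=1/2$, $d_0(1)=2$ and $d_0(z)=z+3/4$ for $z\ge2$.
\citet{BS04} proved that, for $k=2$, the one-step density $q(i;x)\propto d_0(x_i)$ has maximum risk $\{1+\oo(1)\}/(2n)$ over $\Delta$.
Taking $\theta_1=\lambda/n$ and applying Fatou's lemma gives $r(\lambda;d_0)\le1/2$ for all $\lambda\ge0$.

We make this inequality strict.
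As $\lambda\to\infty$, $r(\lambda;d_0)-r_{3/4}(\lambda)$ is exponentially small. By Corollary 1, there is $\lambda_1$ with $r(\lambda;d_0)\le1/2-c/\lambda$ for $\lambda\ge\lambda_1$.
Since $\E\{d_0(Z)-\lambda\}\ge1/2$, there is $z_1$ such that $\E[\{d_0(Z)-\lambda\}1_{\{Z\le z_1\}}]\ge1/4$ on $[0,\lambda_1]$.
Let $d(z):=(1-\eta)d_0(z)$ for $z\le z_1$, and $d(z):=d_0(z)$ otherwise. For $0<\eta\le1/2$,
\[
r(\lambda;d)-r(\lambda;d_0)\le-\eta\,\E[\{d_0(Z)-\lambda\}1_{\{Z\le z_1\}}]+\eta^2\lambda\Pr(Z\le z_1).
\]
For small $\eta$, this is negative on $[0,\lambda_1]$. For $\lambda\ge\lambda_1$ it is at most $2\eta\lambda\Pr(Z\le z_1)\le C\eta/\lambda$. A sufficiently small $\eta$ therefore has the required property.
\qed

\head{Proof of Lemma 5}
Let $X\sim\mathrm{Bi}(n,t)$ and $Y\sim\mathrm{Bi}(m,t)$. For every function $f$, we have $m(1-t)\E f(X)=\E\{(m-Y)f(Y)\}$ and $mt\,\E f(X)=\E\{Yf(Y-1)\}$. Hence $mT_n(t;e)=\E S(Y)$, where
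\[
S(y):=\frac{(m-y)e(y)+ye(y-1)}{n+A}-y\log\Bigl(1+\frac{e(y-1)}{y+\nu}\Bigr).
\]

\emph{A family of perturbations.} For $0\le u\le1$, define
\[
J(u):=\frac1B\int_0^1(1-v+uv)^\nu v^{\beta-1}\dd v=\frac1{B(1-u)^\beta}\int_u^1v^\nu(1-v)^{\beta-1}\dd v,
\]
the second form being valid for $u<1$.
The first form shows that $J>0$, that $J(0)=1$, and that $J$, $J'$ and $uJ''$ are bounded. The second gives
\begin{equation}\label{J}
(1-u)J'(u)-\beta J(u)=-u^\nu/B.
\end{equation}
Fix $p\in(0,2)$, $\rho>1$ and $\sigma\in\{-1,1\}$. For $1\le\ell\le m$, put $\delta:=\ell/m$ and
\[
\varphi(y):=\frac{\sigma p\nu\ell^\nu}{y^\nu-\sigma\ell^\nu},\qquad F(y):=\varphi(y)J(y/m).
\]
These functions are considered on $I:=[\rho\ell,m]$ if $\sigma=1$, and on $I:=[0,m]$ if $\sigma=-1$.
The constants in the next estimates may depend on $k$, $p$ and $\rho$, but not on $\ell$ or $m$. On $I$,
\begin{equation}\label{varphi}
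y\varphi'=-\nu\varphi-\varphi^2/p,\qquad y^\nu\varphi\ge\sigma p\nu\ell^\nu,\qquad
c\le\frac{|\varphi(y)|}{\min\{1,(\ell/y)^\nu\}}\le C.
\end{equation}
It follows that $|F|+y|F'|+y^2|F''|\le C|\varphi|$.

Call an integer $y$ \emph{regular} if $y\ge L_0$, $y-1\in I$, and $e=F$ at $y-1$ and $y$. Here $L_0$ is a large constant.
For regular $y$, with $u:=y/m$, Taylor expansion gives
\[
S(y)=(1-u)F'(y)+\frac{\{\nu-(A-1)u\}F(y)+F(y)^2/2}y+\OO\Bigl(\frac{|\varphi(y)|}{y^2}\Bigr).
\]
Since $A-1=\nu+\beta$, the terms linear in $F$ add up to
\[
(1-u)J\,\frac{y\varphi'+\nu\varphi}y+\frac\varphi m\{(1-u)J'-\beta J\}.
\]
By \eqref{J} and \eqref{varphi}, we obtain
\[
S(y)=-\frac{y^\nu\varphi}{Bm^{1+\nu}}-\frac{\varphi^2}y\Bigl\{\frac{(1-u)J(u)}p-\frac{J(u)^2}2+\OO\Bigl(\frac1{\min(y,\ell)}\Bigr)\Bigr\}.
\]
Suppose that $\ell\ge L_0$. Because $1/p>1/2$, the expression in braces is at least a positive constant when $u$ is below a small constant and $L_0$ is large.
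For the remaining $u$, the expression is bounded and $\varphi^2/y\le C\delta^{2\nu}/m$.
Also $\varphi^2/y\ge cy^{-2}$, because $2\nu<1$. Thus, for regular $y$,
\[
S(y)\le\Xi-cy^{-2},\qquad\Xi:=\frac1m\Bigl(-\frac{\sigma p\nu}B\delta^\nu+C\delta^{2\nu}\Bigr).
\]
In both applications below, $e$ is bounded and $z+\hal+e(z)\ge c(z+1)$, uniformly in $\ell$. Hence $S(y)\le C$ for every $y$. By Jensen's inequality,
\begin{equation}\label{master}
mT_n(t;e)\le\Xi-c(1+mt)^{-2}+C\Pr(Y\text{ is not regular}).
\end{equation}

\emph{Part (a).}
Take $\sigma=1$ and $\ell=m\eps/\rho^3$. Let $e=F$ on $I$ and $e=0$ elsewhere.
If $\ell$ is large and $t\ge\eps$, then
\[
\Pr(Y\text{ is not regular})\le\Pr(Y<\rho\ell+1)\le\Pr(Y\le mt/\rho)\le e^{-cmt}.
\]
So, for $m\eps\ge L$ with $L$ large, \eqref{master} gives
\[
kT_n(t;e)\le-\Bigl(\frac{kp\nu}{B\rho^{3\nu}}-C\eps^\nu\Bigr)\frac{\eps^\nu}{m^2}\qquad(t\ge\eps).
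\]
Choose $p$ close to $2$ and $\rho$ close to $1$, and then $\eps_0$ small. The bound $T_n\le C/m$ follows from $S\le C$.

\emph{Part (b).}
Let $e_1$ be given by (a) with $\eta=b_k/2$ and $\eps=L/m$.
Then $T_n(t;e_1)\le-cm^{-2-\nu}$ for $mt\ge L$, and $T_n(t;e_1)\le C/m$ everywhere.
Let $e_2(0):=0.1$ and $e_2(z):=0$ for $z\ge1$. Then
\[
T_n(t;e_2)=(1-t)^n\Bigl\{\frac{0.1}{n+A}-t\log\Bigl(1+\frac{0.1}{\hal}\Bigr)\Bigr\}.
\]
Since $\frac32\log(1+0.1/\hal)>0.102$, this is nonpositive for $mt\ge3/2$, and it is at most $-c/m$ for $3/2\le mt\le L$ and large $n$.
As $T_n$ is convex in $e$, the sequence $\eta'e_1+(1-\eta')e_2$ satisfies (b) for a small fixed $\eta'>0$.

\emph{Part (c).}
Take $\sigma=-1$ and $p=1+\sqrt6/4<2$, so that $p\nu=\hal-3/4$.
With $d$ from Lemma 4, put $e(z):=F(z)+d(z)-z-3/4$. For large $m$,
\[
z+\hal+e(z)=d(z)+p\nu+F(z)\ge d(z)-Cz/m\ge d(z)/2.
\]
Every $y$ above a constant independent of $\ell$ is regular, so the probability in \eqref{master} is at most $Ce^{-mt/2}$.
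By \eqref{master} and \eqref{compact}, there is $\lambda_2$, independent of $\ell\ge L_0$, such that
\[
\Phi_n(t)\le0,\qquad T_n(t;e)\le C\ell^\nu m^{-2-\nu}\qquad\text{for }mt\ge\lambda_2.
\]
For $\lambda=mt\le\lambda_2$, \eqref{phi-n} gives
\[
m\{\Phi_n(t)+T_n(t;e)\}=\lambda\,\E\log\frac\lambda{X+\hal+e(X)}+\lambda\{\psi(m)-\log m\}+\hal-\frac12+\frac{m\,\E e(X)}{n+A}.
\]
For fixed $\ell$, this converges uniformly on $[0,\lambda_2]$ to $r(\lambda;d_\ell)-1/2$ as $n\to\infty$, where $d_\ell:=d+p\nu+\varphi$.
Now $0\le d_\ell-d\le p\nu$, and $d_\ell\to d$ pointwise as $\ell\to\infty$.
By Lemma 4, we can fix $\ell$ so large that $r(\lambda;d_\ell)<1/2$ on $[0,\lambda_2]$.
Then $\Phi_n(t)+T_n(t;e)\le0$ for $mt\le\lambda_2$ and large $n$, and (c) follows.
\qed

\begin{thebibliography}{99}

\bibitem[Aitchison(1975)]{Aitchison75}
Aitchison, J. (1975). Goodness of prediction fit. \emph{Biometrika} 62, 547--554.

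\bibitem[Bickel(1981)]{Bickel81}
Bickel, P. J. (1981). Minimax estimation of the mean of a normal distribution when the parameter space is restricted. \emph{Ann. Statist.} 9, 1301--1309.

\bibitem[Bondaschi and Gastpar(2025)]{BG25}
Bondaschi, M. and Gastpar, M. (2025). The conditional regret-capacity theorem for batch universal prediction. arXiv:2508.10282.

\bibitem[Bondaschi and Gastpar(2026)]{BG26}
Bondaschi, M. and Gastpar, M. (2026). Batch universal prediction via conditional additive smoothing. arXiv:2610.41859.

\bibitem[Braess and Sauer(2004)]{BS04}
Braess, D. and Sauer, T. (2004). Bernstein polynomials and learning theory. \emph{J. Approx. Theory} 128, 187--206.

\bibitem[Clarke and Barron(1994)]{CB94}
Clarke, B. S. and Barron, A. R. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. \emph{J. Statist. Plann. Inference} 41, 37--60.

\bibitem[Durrett(2019)]{Durrett19}
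Durrett, R. (2019). \emph{Probability: Theory and Examples}, 5th ed. Cambridge University Press.

\bibitem[Karlin(1968)]{Karlin68}
Karlin, S. (1968). \emph{Total Positivity}, Vol. I. Stanford University Press.

\bibitem[Komaki(2011)]{Komaki11}
Komaki, F. (2011). Bayesian predictive densities based on latent information priors. \emph{J. Statist. Plann. Inference} 141, 3705--3715.

\bibitem[Komaki(2012)]{Komaki12}
Komaki, F. (2012). Asymptotically minimax Bayesian predictive densities for multinomial models. \emph{Electron. J. Stat.} 6, 934--957. arXiv:1112.0818.

\bibitem[Krichevskiy(1998)]{Krichevskiy98}
Krichevskiy, R. E. (1998). Laplace's law of succession and universal encoding. \emph{IEEE Trans. Inform. Theory} 44, 296--303.

\bibitem[Levit(1980)]{Levit80}
Levit, B. Ya. (1980). On asymptotic minimax estimates of the second order. \emph{Theory Probab. Appl.} 25, 552--568.

\bibitem[Watanabe et~al.(2013)]{WRM13}
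Watanabe, K., Roos, T. and Myllym\"aki, P. (2013). Achievability of asymptotic minimax regret in online and batch prediction. \emph{Proc. 5th Asian Conference on Machine Learning}, PMLR 29, 181--196.

\bibitem[Xie and Barron(1997)]{XB97}
Xie, Q. and Barron, A. R. (1997). Minimax redundancy for the class of memoryless sources. \emph{IEEE Trans. Inform. Theory} 43, 646--657.

\end{thebibliography}
\end{document}
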